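\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\newcommand{\sgn}{\operatorname{sign}}
\def\GL{\mathrm{GL}}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\la{\langle}\def\ra{\rangle}\def\phi{\varphi}

\begin{document}

\begin{center}
\bf\Large
Separation of spectra for $L^2$ on $\GL(n,\C)/\GL(n,\R)$\\
and the binomial formula
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small The space $L^2\bigl(\GL(n,\C)/\GL(n,\R)\bigr)$ is a sum of $[n/2]+1$ subspaces with uniform spectra. We give a short derivation of Neretin's formula for the projectors to these subspaces and correct its numerical coefficients. The projectors turn out to be the terms of a binomial expansion of the delta-function.}

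\section{A binomial formula for the projectors}

\punct{Problem.}
The spectrum of $L^2$ on a pseudo-Riemannian symmetric space usually consists of several series of representations. I.~M.~Gelfand and S.~G.~Gindikin \cite{GG} asked how to describe the corresponding subspaces explicitly. For
$$
G=\GL(n,\C),\qquad H=\GL(n,\R),\qquad q=[n/2]
$$
we have $L^2(G/H)=L_0\oplus\dots\oplus L_q$, where the representations in $L_r$ have $r$ continuous parameters. We look for the orthogonal projectors $\Pi_r$ to $L_r$.

\punct{Known approaches.}
a) Hardy spaces separate holomorphic discrete series (G.~I.~Olshanski \cite{Ols}) and, for some spaces, a part of the most continuous series \cite{GKO}. Hyperboloids were treated by S.~G.~Gindikin \cite{Gin} and V.~F.~Molchanov \cite{Mol}. See the survey \cite{Ner-A}.

b) Yu.~A.~Neretin found the projectors for $\mathrm U(p,q)$ in \cite{Ner-U} and for our space in \cite{Ner}. In the latter paper he integrates the spherical distributions of Sh.~Sano \cite{San} against the Plancherel measure. The calculation runs over signed diagrams and matchings, and it borrows several steps from Sano's proof of the inversion formula.

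\punct{Purposes of this note.}
We give a simpler proof of the main theorem of \cite{Ner} for all $n$ and $r$. The starting point is again Sano's Plancherel formula. We arrange the Cartan subspaces into one direct product, on which each spherical distribution is a single product of exponentials. The calculation then goes factor by factor. The coefficients printed in \cite{Ner} are incompatible with $\sum\Pi_r=1$ (see Subsect.~\ref{ss:coeff}), so we prove the theorem with corrected coefficients.

\punct{Notation.}
We identify $G/H$ with $\{x\in G:\ x\bar x=1\}$, where $G$ acts by $x\circ g=g^{-1}x\bar g$; the base point is the unit matrix $e$. Everywhere $f\in C_c^\infty(G/H)$, and $\la\cdot,\cdot\ra$ is the bilinear pairing of functions and distributions. The projector $\Pi_r$ is encoded by the $H$-invariant distribution $\Theta_r$ such that
$$
\Pi_rf(e\circ g)=\la f(x\circ g),\Theta_r\ra .
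$$
We write $\T=\R/2\pi\Z$ and $\Delta(y_1,\dots,y_n)=\prod_{\alpha<\beta}(y_\alpha-y_\beta)$. For $c\in\Z^p$ put $e_c(\phi)=e^{i(c_1\phi_1+\dots+c_p\phi_p)}$.

\punct{Cartan subspaces and averaging operators.}
For $0\le k\le q$ the {\it Cartan subspace} $A_k\simeq\T^{n-2k}\times(\T\times\R)^k$ consists of the block-diagonal matrices with blocks
$$
e^{i\phi_1},\dots,e^{i\phi_{n-2k}},\qquad
e^{i\theta_j}\begin{pmatrix}\cosh t_j&i\sinh t_j\\-i\sinh t_j&\cosh t_j\end{pmatrix},
\quad j=1,\dots,k.
$$
Let $da=\prod d\phi_\alpha\prod d\theta_j\,dt_j$, and let $\Delta(a)$ be the value of $\Delta$ at the eigenvalues $e^{i\phi_\alpha}$, $e^{i\theta_j\pm t_j}$ of $a\in A_k$. Let $I_kf(a)$ be the integral of $f(yay^{-1})$ over $y\in H$ modulo the centralizer of $A_k$. The invariant measures are normalized by the Weyl formula
\begin{equation}
\int_{G/H}f\,dx=\sum_{k=0}^q\gamma_k\int_{A_k}I_kf(a)\,|\Delta(a)|^2\,da,
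\qquad \gamma_k=\frac1{2^k\,k!\,(n-2k)!}.
\label{weyl}
\end{equation}
The {\it averaging operators} are%
\footnote{In \cite{Ner} the factor in front of $I_kf$ is
$\prod_{\alpha<\beta}\sgn\sin\frac{\phi_\alpha-\phi_\beta}2\cdot(\det a)^{-(n-1)/2}\,\overline{\Delta(a)}$.
Since $e^{iw}-e^{iw'}=2ie^{i(w+w')/2}\sin\frac{w-w'}2$, it equals our factor times $(-i)^{n(n-1)/2}(\det a)^{1-n}$. This difference is immaterial. The constant goes into $\gamma_*$. The power of $\det a$ commutes with $\Delta(X)$ and equals $1$ on the supports of the distributions in Theorem~\ref{main}; in (\ref{planch}) it only shifts the summation indices.}
$$
\Xi_kf(a)=i^k\prod_{j=1}^k\sgn t_j\cdot|\Delta(a)|\,I_kf(a).
$$
It is known that $\Xi_kf$ has compact support and extends smoothly to the closure of each octant $\{\pm t_1>0,\dots,\pm t_k>0\}$, see \cite[\S4]{San}, \cite[1.8]{Ner}. It is symmetric in the $\phi_\alpha$, symmetric in the pairs $(\theta_j,t_j)$, and odd in each $t_j$.

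\punct{The Vandermonde operator.}
To each coordinate $\phi$ we attach the operator $\frac1i\partial_\phi$, and to each pair $(\theta,t)$ the two operators $\frac12(\frac1i\partial_\theta+\partial_t)$, $\frac12(\frac1i\partial_\theta-\partial_t)$. Listing them in the order of the blocks, we get $X=(X_1,\dots,X_n)$. Derivatives are always taken inside the octants. Put
$$
h_k=\Delta(X)\,\Xi_kf .
$$
This function is skew-symmetric in the $\phi_\alpha$. It is even in each $t_j$ and hence continuous. The {\it limit formula} (\cite{San}, see \cite[1.9]{Ner}) says that
\begin{equation}
h_q(0)=\gamma_*f(e)
\label{limit}
\end{equation}
with a constant $\gamma_*\ne0$.

\punct{Cartan subspaces as components of a product.}
Consider the disjoint union of a torus with coordinates $(\phi_1,\phi_2)$ and a cylinder with coordinates $(\theta,t)$,
$$
Y=\T^2\sqcup(\T\times\R),\qquad\text{and set}\qquad \mathcal A=\T^{n-2q}\times Y^q.
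$$
We identify each component of $\mathcal A$ containing $k$ cylinders with $A_k$ by moving the cylinders to the right. The coordinates move in pairs, so $\Delta(X)$ does not change. Thus the functions $\Xi_kf$ form one function $F$ on $\mathcal A$, and the $h_k$ form the function
$$
h=\Delta(X)F.
$$
Each set $\T^{n-2r}\times Y^r$ is a union of components of $\mathcal A$. Functions and distributions given on some of the components are extended by zero to the others.

\punct{Distributions $K_p$ and $\Lambda_p$.}
Define two distributions on $Y$, one on the torus and one on the cylinder:
$$
K=-\frac1\pi\,\mathrm{p.v.}\cot\frac{\phi_1}2\cdot\delta(\phi_1+\phi_2),
\qquad \delta_*=\delta(\theta)\,\delta(t).
$$
On $\T^p$ put $K_p=K^{\otimes s}$ if $p=2s$, and $K_p=\delta\otimes K^{\otimes s}$ if $p=2s+1$. The distributions $\Lambda_p$ of \cite{Ner} are the skew-symmetrizations
\begin{equation}
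\Lambda_p=\frac{(i/4)^s}{s!}\sum_{\sigma\in S_p}(-1)^\sigma K_p(\phi_{\sigma(1)},\dots,\phi_{\sigma(p)}).
\label{Lambda}
\end{equation}

\punct{Formulas for the projectors.}

\begin{theorem}\label{main}
For $r=0,\dots,q$ the projector $\Pi_r$ is determined by the distribution
\begin{equation}
\gamma_*\la f,\Theta_r\ra=\binom qr\bigl\la h,\ K_{n-2r}\otimes(\delta_*-K)^{\otimes r}\bigr\ra_{\mathcal A}.
\label{binom}
\end{equation}
Equivalently,
\begin{equation}
\gamma_*\la f,\Theta_r\ra=2^q\,q!\sum_{k=0}^r(-1)^{r-k}\binom{q-k}{r-k}(-2i)^{q-k}\,\gamma_k\,T_k(f),
\label{expanded}
\end{equation}
where
$$
T_k(f)=\Bigl\la\Delta(X)\,\Xi_kf,\ \Lambda_{n-2k}(\phi)\prod_{j=1}^k\delta(t_j)\delta(\theta_j)\Bigr\ra_{A_k}.
$$
\end{theorem}

For the discrete series this gives $\gamma_*\la f,\Theta_0\ra=\la h_0,K_n\ra$.

\punct{Remarks on the coefficients.}\label{ss:coeff}
Theorem 1.1 of \cite{Ner} is formula (\ref{expanded}) with the coefficient
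$$
(-1)^{n(n-1)/2+k}\,4^{r-k}\,\frac{(n-2r)!}{(q-r)!}
$$
in front of $\gamma_kT_k$. These values cannot be right. For $n=2$ they give $\gamma_*\Theta_0=-T_0$ and $\gamma_*\Theta_1=-2T_0+\frac12T_1$. By (\ref{limit}) this means $\Pi_1=2\Pi_0+\frac12$, whence $\Pi_0=\frac16$. Formula (\ref{expanded}) gives $-2iT_0$ and $T_1+2iT_0$ instead.

The factor $\binom{q-k}{r-k}$ can also be seen in the argument of \cite{Ner}. It is the number of times each matching occurs in the last sum of the proof of Lemma~4.1 there.

\punct{Structure of the note.}
In Section 2 we sum over the discrete parameters. Section 3 states the two remaining facts taken from \cite{San}, namely the gluing conditions and the Plancherel formula. Section 4 proves the theorem.

As in \cite{San} and \cite{Ner}, we transfer the Plancherel density to $F$ by integration by parts; this device goes back to Gelfand, Naimark and Harish-Chandra. The passage to a product is close in spirit to R.~Herb's two-structures for real groups, see \cite{HS}.

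\section{Summation over the discrete parameters}

Since $\sum_{d\in\Z}\sgn(d)\,e^{id\phi}=i\,\mathrm{p.v.}\cot(\phi/2)$, we have
\begin{equation}
K=\frac{2i}{(2\pi)^2}\sum_{a,b\in\Z}\sgn(a-b)\,e^{ia\phi_1+ib\phi_2}.
\label{KF}
\end{equation}
The next lemma replaces Section 2 of \cite{Ner}. It is a form of de Bruijn's expression of the sign of a permutation as a Pfaffian \cite{dB}.

\begin{lemma}\label{l:discrete}
Let $u$ be a smooth skew-symmetric function on $\T^p$, and $s=[p/2]$. Then
$$
\sum_{c_1>\dots>c_p}\la u,e_c\ra=\frac{(2\pi)^p}{(4i)^s\,s!}\,\la u,K_p\ra .
$$
\end{lemma}

{\sc Proof.} Expand $K_p$ by (\ref{KF}) and put the frequencies in decreasing order. By skew-symmetry, $(2\pi)^p\la u,K_p\ra=(2i)^sN_p\sum_{c_1>\dots>c_p}\la u,e_c\ra$, where
$$
N_p=\sum_{\sigma\in S_p}(-1)^\sigma\prod_{j=0}^{s-1}\sgn\bigl(\sigma(p-2j)-\sigma(p-2j-1)\bigr).
$$
The terms with $\sigma(p-1)=\alpha$, $\sigma(p)=\beta$ add up to $(-1)^{\alpha+\beta+1}N_{p-2}$. Also
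$$
\sum_{\alpha\ne\beta}(-1)^{\alpha+\beta+1}=p-\Bigl(\sum_{\alpha=1}^p(-1)^\alpha\Bigr)^2=2s.
$$
Hence $N_p=2sN_{p-2}$. As $N_0=N_1=1$, we get $N_p=2^ss!$. \hfill$\square$

\section{Gluing conditions and the Plancherel formula}

We quote the results of \cite{San} following the exposition in \cite[Section 3]{Ner}. On the torus in $Y$ we also use the coordinates $\theta$, $\tau$ given by
$$
\phi_1=\theta+\tau,\qquad\phi_2=\theta-\tau,\qquad d\phi_1\,d\phi_2=2\,d\theta\,d\tau .
$$
The complement of the diagonal corresponds to $\theta\in\T$, $0<\tau<\pi$. The transposition of $\phi_1$, $\phi_2$ is the map $(\theta,\tau)\mapsto(\theta+\pi,\pi-\tau)$.

\punct{Gluing conditions,} see \cite[Theorem 4.4]{San}.
Let $u=P(X)F$, where $P$ is any polynomial. Then in each factor $Y$, with $\theta$ and the variables of the other factors fixed,
\begin{equation}
u\big|_{t=+0}-u\big|_{t=-0}=4i\,u\big|_{\tau=0}.
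\label{jump}
\end{equation}
(The relation at generic points extends to all points by continuity.)

\smallskip

{\sc Remark.} In \cite[3.2]{Ner} this relation appears with other numerical factors, so we verify it in our normalization. Near a generic point of the wall, Harish-Chandra's descent replaces $f$ by a test function of one block
$e^{i\theta}\exp i\left(\begin{smallmatrix}x&y+z\\y-z&-x\end{smallmatrix}\right)$,
depending smoothly on the remaining coordinates. The invariant $Q=x^2+y^2-z^2$ equals $\tau^2$ on the torus and $-t^2$ on the cylinder. After averaging over rotations, the test function is $g(x^2+y^2,z)$ with $g\in C_c^\infty(\R^2)$. Its push-forward under $Q$ has the density
$$
\rho(Q)=\pi\int_{z^2\ge-Q}g(Q+z^2,z)\,dz .
$$
The same integral over all $z\in\R$ is a smooth function $\rho_0(Q)$. The measure $|dQ\,d\theta|$ is $|\tau|\,d\phi_1d\phi_2$ on the torus and $2|t|\,d\theta\,dt$ on the cylinder. Further, $|\Delta(a)|$ is $|Q|^{1/2}$ times a smooth positive function of $Q$ and the other coordinates. Absorbing common factors into $g$, we find from (\ref{weyl}) that $F=\rho_0(\tau^2)$ on the torus, while on the cylinder
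$$
F=2i\sgn(t)\,\rho(-t^2)=2i\sgn(t)\,\rho_0(-t^2)-2\pi i\int_{-t}^tg(z^2-t^2,z)\,dz .
$$
The last term is smooth, and the substitution $\tau=-it$ turns $\frac1i\partial_\tau$ into $\partial_t$. This gives (\ref{jump}). \hfill$\boxtimes$

\punct{Spherical distributions,} see \cite[\S7]{San}.
The parameters of the $r$-th series are integers $c_1>\dots>c_{n-2r}$, a vector $m\in\Z^r$, and a vector $\lambda\in\R_+^r$. Put
$$
\nu=\Bigl(c_1,\dots,c_{n-2r},\frac{m_1+i\lambda_1}2,\frac{m_1-i\lambda_1}2,\dots,
\frac{m_r+i\lambda_r}2,\frac{m_r-i\lambda_r}2\Bigr).
$$
For $m\in\Z$ and $\lambda>0$ define a function $\psi_{m,\lambda}$ on $Y$. On the cylinder it equals $2i\,e^{im\theta}\sin\lambda t$. On the torus, for $0<\tau<\pi$, it equals
$$
2e^{im\theta}\,\frac{\cosh\lambda(\pi/2-\tau)}{\sinh(\lambda\pi/2)}\quad(m\text{ even}),\qquad
2e^{im\theta}\,\frac{\sinh\lambda(\pi/2-\tau)}{\cosh(\lambda\pi/2)}\quad(m\text{ odd}).
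$$
(These two parts are called $\xi$ and $D$ in \cite{Ner}.) The spherical distribution $\Phi_\nu$ is
\begin{equation}
\la f,\Phi_\nu\ra=\sum_{k=0}^r\gamma_k\int_{A_k}\Xi_kf\cdot\varkappa_k\,da .
\label{Phi}
\end{equation}
Here $\varkappa_k$ is the sum of the products $\prod_\alpha e^{ic_\alpha(\cdot)}\prod_j\psi_{m_j,\lambda_j}(\cdot)$ over all ways of distributing the coordinates of $A_k$ among the factors. Each exponential receives one coordinate $\phi$. Each $\psi$ receives either an unordered pair of coordinates $\phi$ or one of the pairs $(\theta,t)$.

\punct{The Plancherel formula,} see \cite[Theorem 8.7]{San}; for general spaces $G_\C/G_\R$ see \cite{Har}.
We need it only in the following weak form. There are nonzero constants $C_r$ such that the summands of the decomposition $f(e)=\sum_r\la f,\Theta_r\ra$ are
\begin{equation}
\la f,\Theta_r\ra=C_r\sum_{c_1>\dots>c_{n-2r}}\ \sum_{m\in\Z^r}\ \int_{\R_+^r}
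\Delta(\nu)\,\la f,\Phi_\nu\ra\,d\lambda .
\label{planch}
\end{equation}
The integrand is symmetric in the pairs $(m_j,\lambda_j)$, so integrating over $\lambda_1>\dots>\lambda_r>0$ would only change $C_r$. The values of the $C_r$ will not be used.

\section{Evaluation of the projectors}

\punct{Exponentials on $Y$.}
For $m\in\Z$ and $\lambda>0$ put
$$
\eta_{m,\lambda}=
\begin{cases}
e^{im\theta+i\lambda t}&\text{on the cylinder},\\[4pt]
\dfrac{2\,e^{im\theta-\lambda\tau}}{1-(-1)^me^{-\lambda\pi}}&\text{on the torus},\quad 0<\tau<\pi .
\end{cases}
$$
This is one of the two exponential terms of $\psi_{m,\lambda}$ (cf.\ \cite[3.4]{Ner}). Precisely, $\psi$ is twice the odd part of $\eta$ in $t$ on the cylinder, and twice the symmetric part of $\eta$ in $\phi_1,\phi_2$ on the torus.

The function $\eta$ jumps by $2e^{im\theta}$ across the diagonal $\tau=0$, because the point $(\theta,-0)$ is $(\theta+\pi,\pi-0)$. Integrating $e^{-(\lambda+i(a-b))\tau}$ over $(0,\pi)$, we get its Fourier series on the torus:
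\begin{equation}
\eta_{m,\lambda}=\frac2\pi\sum_{a+b=m}\frac{e^{ia\phi_1+ib\phi_2}}{\lambda+i(a-b)} .
\label{etaF}
\end{equation}
On $\T^{n-2r}\times Y^r$ consider the bounded function
$$
E_\nu=e_c\otimes\eta_{m_1,\lambda_1}\otimes\dots\otimes\eta_{m_r,\lambda_r}.
$$

\begin{lemma}\label{l:parts}
We have $\la h,E_\nu\ra=\Delta(-\nu)\,\la f,\Phi_\nu\ra$.
\end{lemma}

{\sc Proof.} In (\ref{Phi}), fix the set of $k$ factors $\psi$ that receive pairs $(\theta,t)$. This is the same as fixing a component of $\T^{n-2r}\times Y^r$. There are $k!\,(n-2k)!/2^{r-k}=2^{-r}/\gamma_k$ corresponding terms, and their integrals are equal by the symmetry of $\Xi_kf$. Therefore
$$
\la f,\Phi_\nu\ra=2^{-r}\la F,\ e_c\otimes\psi_{m_1,\lambda_1}\otimes\dots\otimes\psi_{m_r,\lambda_r}\ra=\la F,E_\nu\ra .
$$
The second equality holds because $F$ is odd on each cylinder and symmetric on each torus.

It remains to show that $\la X_ju,E_\nu\ra=-\nu_j\la u,E_\nu\ra$ for all $j$ and all $u=P(X)F$. By Fubini's theorem we can work in one factor, and for a circle the claim is clear. On $Y$ the sum of the two operators is $\frac1i\partial_\theta$, and integration by parts gives the factor $-m$. Their difference is $\partial_t$ on the cylinder and $\frac1i\partial_\tau$ on the torus. We have
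\begin{align*}
\la\partial_tu,\eta\ra_{\T\times\R}&=-i\lambda\la u,\eta\ra_{\T\times\R}
-\int_\T\bigl(u|_{t=+0}-u|_{t=-0}\bigr)e^{im\theta}\,d\theta,\\
\la\tfrac1i\partial_\tau u,\eta\ra_{\T^2}&=-i\lambda\la u,\eta\ra_{\T^2}
+4i\int_\T u|_{\tau=0}\,e^{im\theta}\,d\theta .
\end{align*}
The boundary terms cancel by (\ref{jump}). So the two operators give the factors $-(m\pm i\lambda)/2$, as required. \hfill$\square$

\punct{Integration over the continuous parameters.}

\begin{lemma}\label{l:continuous}
For each $c$,
$$
\sum_{m\in\Z^r}\int_{\R_+^r}\la h,E_\nu\ra\,d\lambda
=(2\pi^2)^r\bigl\la h,\ e_c\otimes(\delta_*-K)^{\otimes r}\bigr\ra .
$$
\end{lemma}

{\sc Proof.} The function $h$ is even on each cylinder and skew-symmetric on each torus. Hence, by (\ref{etaF}), we may replace each $\eta_{m,\lambda}$ by
$$
e^{im\theta}\cos\lambda t\qquad\text{and}\qquad
-\frac{2i}\pi\sum_{a+b=m}\frac{a-b}{(a-b)^2+\lambda^2}\,e^{ia\phi_1+ib\phi_2},
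$$
respectively. Apply $\sum_m\int_0^\infty d\lambda$. The first expression gives $2\pi^2\delta_*$ by Fourier inversion. The second gives $-2\pi^2K$, by (\ref{KF}) and
\begin{equation}
\int_0^\infty\frac{(a-b)\,d\lambda}{(a-b)^2+\lambda^2}=\frac\pi2\,\sgn(a-b).
\label{arctan}
\end{equation}

To justify doing this in all factors at once, fix a component. The Fourier transform $\widehat h$ of $h$ on it depends on a vector $\mu$ of integer frequencies and on those $\lambda_j$ that belong to the cylinders. In each $t_j$ it is a cosine transform over $t_j\ge0$, where $h$ is smooth and compactly supported. Integrating by parts twice in the $t_j$ and repeatedly in the angles, we get
$$
|\widehat h|\le \mathrm{const}_N\,(1+|\mu|)^{-N}\prod(1+\lambda_j^2)^{-1}\qquad\text{for all }N.
$$
Each remaining $\lambda_j$ occurs only in the integrand of (\ref{arctan}), whose $L^1$-norm is at most $\pi/2$. Thus all sums and integrals, including the sum over $c$, converge absolutely. Since $h$ is continuous and $\widehat h$ is integrable, Fourier inversion holds pointwise. \hfill$\square$

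\punct{Proof of Theorem \ref{main}.}
Denote the right-hand side of (\ref{binom}) by $B_r(f)$. Apply Lemmas \ref{l:parts} and \ref{l:continuous} to (\ref{planch}). Then apply Lemma \ref{l:discrete} to the smooth skew-symmetric function $\phi\mapsto\la h(\phi,\cdot),(\delta_*-K)^{\otimes r}\ra$ on $\T^{n-2r}$. All the constants that arise are nonzero, so
$$
B_r(f)=b_r\,\gamma_*\la f,\Theta_r\ra
$$
for some numbers $b_r$ independent of $f$.

The function $h$ is invariant under permutations of the $q$ factors $Y$. By the binomial formula and (\ref{limit}),
$$
\sum_{r=0}^qB_r(f)=\Bigl\la h,\ K_{n-2q}\otimes\bigl(K+(\delta_*-K)\bigr)^{\otimes q}\Bigr\ra=h_q(0)=\gamma_*f(e).
$$
Hence $\sum b_r\Pi_r=1$. Multiplying by $\Pi_r$, we get $b_r\Pi_r=\Pi_r$. This proves (\ref{binom}).

Finally, expanding $(\delta_*-K)^{\otimes r}$ gives
$$
B_r(f)=\sum_{k=0}^r(-1)^{r-k}\binom qr\binom rk\la h_k,\ K_{n-2k}\otimes\delta_*^{\otimes k}\ra .
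$$
By (\ref{Lambda}) and the skew-symmetry of $h_k$, the last pairing equals
$(-4i)^{q-k}\frac{(q-k)!}{(n-2k)!}\,T_k(f)$. Since
$$
\binom qr\binom rk\frac{(q-k)!}{(n-2k)!}=2^k\,q!\,\gamma_k\binom{q-k}{r-k},
$$
we arrive at (\ref{expanded}). \hfill$\square$

\smallskip

{\sc Remark.} The three lemmas and the identity $\sum B_r(f)=\gamma_*f(e)$ do not use (\ref{planch}). So they also prove the expansion of $f(e)$ in the distributions $\Phi_\nu$, with
$$
\gamma_*C_r=(-1)^{n(n-1)/2}\,(2\pi)^{-n}\,2^r\,(4i)^{q-r}\,q!/r!\,.
$$
These values replace the ones printed in \cite[3.5]{Ner}. The Plancherel theorem serves only to identify the $r$-th summand of this expansion with the projector to $L_r$. \hfill$\boxtimes$

\end{document}
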